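# Exact Many Body Approach to Quartet Condensation and Its Transition to Pairing

Claude

*Autonomous unpublished manuscript*

**Abstract.** The condensation of quartets and pairs is treated for four species of fermions in three dimensions at zero temperature, without truncation of the many body problem. The Hamiltonian contains a stable short range two-body force of any strength, and reduced (BCS type) attractions in the pair and quartet channels. Exact coupled gap equations are derived, and their expansion in the order parameters is proved to converge in the strong coupling regime. At low density the ground state is shown to be a quartet condensate without a pair condensate. If the quartet is weakly bound with respect to two pairs, the pairs begin to condense continuously at a density which is expressed through few-body quantities. In the absence of the short range force, an inequality involving a three line level density excludes pure quartet condensation at high density, where BCS pairing takes over.

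## I. Introduction

Bound states of four fermions can condense in a variety of systems. The best known candidate is the α particle in dilute nuclear matter [1]. Others are four component atomic gases and charge-4e superconductors. In each case the quartets compete with pairs.

Sogo, Röpke and Schuck [2] set up a nonlinear equation for the quartet order parameter and solved it numerically. They used an approximate mass operator, in which a particle couples to three free holes, and a product ansatz for the quartet. Their solution ceased to exist slightly above zero chemical potential, which they attributed to the vanishing of the three hole level density. They left open how to formulate a theory which passes from quartetting to pairing.

Later continuum theories also rest on approximations. Variational states containing both kinds of correlation were studied in [3,4]. The gap equation of [5] keeps the three hole mass operator, and that of [6] neglects commutators between quartets. Guo [7] recently obtained the complete fourth order Landau coefficient for a separable four-body force, and showed that the equation of [5] misses terms of this order. The pairing instability caused by a quartet field was examined in [8,9].

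More is known in low dimensions and on lattices. A quartet to pair transition is found by bosonization in one dimension [10] and by Monte Carlo simulation in two [11]. Quartet order without pair order has been proved for specially constructed lattice models whose cells are empty or hold a whole quartet [12]. To our knowledge, neither the quartet phase nor its transition to pairing has been established without approximation for extended quartets in the three dimensional continuum.

We do both here. The Pauli principle and the two-body force are treated exactly, and all orders in the condensates are controlled. As in the reduced BCS model, the Hamiltonian contains separable attractions which act only at zero total momentum. The one in the quartet channel is the interaction used in [7]. It is essential for the proofs, although under a condition given below it may be arbitrarily weak. A gap at zero momentum was used in a similar spirit for elementary bosons in [13].

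Section II defines the model and recalls the pairing case. The exact gap equations are given in Sec. III and their convergent expansion in Sec. IV. In Sec. V the level density argument of [2] is turned into an inequality. Section VI contains the solutions, and Sec. VII the conclusions. The proofs are collected in the Appendices.

## II. The model and the pairing case

We consider four species of fermions of mass $m$ in a cube of volume $V$ with hard walls, and set $\hbar=1$. The Hamiltonian is

$$
H=H_0-\frac gV P^\dagger P-\frac\lambda V Q^\dagger Q,\qquad
H_0=\sum_i\frac{p_i^2}{2m}+\sum_{i<j}v_{ij}(x_i-x_j), \tag{1}
$$

with $\lambda>0$ and $g\ge0$. The potential $v$ is smooth and vanishes beyond a distance $R_0$. It may be a Hermitian matrix in spin and isospin. We assume that it is stable, which means that $\sum_{i<j\le N}v_{ij}\ge-B_0N$ for all $N$ and all positions. It need not be small.

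The operators $Q=\int q(x)\,dx$ and $P=\int p(x)\,dx$ remove a quartet and a pair at rest. Here $q(0)$ is a finite sum of products of four annihilation operators, whose wave functions are smooth and supported in the ball $|y|<R_0/2$. The operator $p(0)$ is defined likewise with two factors, and $q(x),p(x)$ are the translates. The integrals run over those $x$ whose ball lies in the box. We assume that the states created by $q^\dagger(0)$ and $p^\dagger(0)$ have nonzero components at zero total momentum.

Our explicit example will be

$$
v=0,\qquad q=\psi_4\psi_3\psi_2\psi_1,\qquad p=\psi_2\psi_1+\psi_4\psi_3, \tag{2}
$$

where $\psi_s(x)$ is the field of species $s$, smeared with a real radial function of Fourier transform $u(k)$. The quartet form factor is then $u(k_1)\cdots u(k_4)\,\delta(k_1+\dots+k_4)$, a momentum projected product of the kind used in [2].

For complex fields $\Delta$ and $h$ we define

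$$
K=H_0-\mu N-(\Delta Q^\dagger+hP^\dagger+{\rm h.c.}),\qquad
e(\Delta,h,\mu)=\lim_{V\to\infty}\frac{\inf{\rm spec}\,K}{V}. \tag{3}
$$

In the example (2) with $\Delta=0$, the operator $K$ is quadratic. With $\varepsilon_k=k^2/2m-\mu$ and $\int_k=\int d^3k/(2\pi)^3$, one has

$$
e(0,h,\mu)=2\int_k\Big[\varepsilon_k-\sqrt{\varepsilon_k^2+|h|^2u^4}\Big]. \tag{4}
$$

The BCS energy per volume at density $\rho$ is

$$
E_{\rm BCS}(\rho)=\min_h\max_\mu\Big[\frac{|h|^2}{g}+e(0,h,\mu)+\mu\rho\Big]. \tag{5}
$$

If $u(k_F)\ne0$, the gain in (4) is of order $|h|^2\ln(1/|h|)$, uniformly for $\mu$ near the Fermi energy $\varepsilon_F$. Hence $E_{\rm BCS}$ lies below the free gas energy $E_{\rm FG}$ for every $g>0$.

## III. Exact gap equations with quartets

For $\Delta\ne0$ the operator $K$ remains interacting, even when $v=0$. Nevertheless the structure of (5) survives. We show in Appendix A that the ground state energy per volume of (1), for $N/V\to\rho>0$, is

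$$
E(\rho)=\min_{\Delta,h}\max_\mu\,[\Phi+\mu\rho],\qquad
\Phi=\frac{|\Delta|^2}{\lambda}+\frac{|h|^2}{g}+e(\Delta,h,\mu). \tag{6}
$$

For $g=0$ one sets $h=0$. Whenever the minimizing moduli are unique, the exact $N$-particle ground states satisfy

$$
\frac{\langle Q^\dagger Q\rangle}{V^2}\to\frac{|\Delta|^2}{\lambda^2},\qquad
\frac{\langle P^\dagger P\rangle}{V^2}\to\frac{|h|^2}{g^2}. \tag{7}
$$

Otherwise all limit points lie between the extreme values taken on the minimizers. Thus $\Delta$ and $h$ measure off-diagonal long range order.

Where $e$ is differentiable, the stationarity conditions of (6) are

$$
\frac\Delta\lambda=-\frac{\partial e}{\partial\Delta^*},\qquad
\frac hg=-\frac{\partial e}{\partial h^*},\qquad
\rho=-\frac{\partial e}{\partial\mu}. \tag{8}
$$

For $v=h=0$, the mass operator of $K$ to second order in $\Delta$ has the three hole form of [2,5]. Equations (8) contain all higher orders as well.

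Formula (6) is a version, at fixed particle number and in the continuum, of the approximating Hamiltonian method [14]. The main difficulty is to control the function $e$.

## IV. Convergent expansion in strong coupling

Let $\mu_s$ be the infimum of the energy per particle of $H_0$ in free space, taken over all particle numbers. Then $-B_0\le\mu_s\le0$, and $\mu_s=0$ if $v=0$. Our main technical result, proved in Appendix B, is the following.

*For every $\delta>0$ there is an $r_\delta>0$ such that $e$ extends to a bounded holomorphic function of five independent variables $\Delta,\Delta^*,h,h^*,\mu$ on the domain where the four fields have modulus below $r_\delta$ and ${\rm Re}\,\mu<\mu_s-\delta$. Its Taylor coefficients in the fields are the limits of the Rayleigh–Schrödinger coefficients per volume.*

No expansion in $v$ is involved. Gauge invariance, $(\Delta,h)\to(e^{2i\phi}\Delta,e^{i\phi}h)$, restricts the series to

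$$
e=-\chi_4|\Delta|^2-\chi_2|h|^2-(\gamma\,\Delta^*h^2+{\rm c.c.})+b|\Delta|^4+\dots \tag{9}
$$

The omitted terms are at least of fourth order, and at least of sixth order when $h=0$. Let $R=(H_0-\mu N)^{-1}$ on the complement of the vacuum, and let $[A]=\lim V^{-1}\langle0|A|0\rangle$. Then

$$
\chi_4=[QRQ^\dagger],\qquad \chi_2=[PRP^\dagger],\qquad \gamma=[QRP^\dagger RP^\dagger],
$$

$$
b=\big[\,QRQ^\dagger|0\rangle\langle0|QR^2Q^\dagger-QRQRQ^\dagger RQ^\dagger\,\big]. \tag{10}
$$

Every coefficient is a few-body quantity. For instance,

$$
\chi_4(\mu)=\langle w|(H_0^{(4)}-4\mu)^{-1}|w\rangle,
$$

where $H_0^{(4)}$ is the internal four-body Hamiltonian and $w$ is the internal form factor of $Q^\dagger$. The functions $\chi_4,\chi_2$ are positive, and so are their first two derivatives in $\mu$, which we denote by primes. For $v=0$, the coefficient $b$ consists of the one fermion and pair exchange terms found in [7].

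## V. Three line level density

For $\mu>0$ there is a Fermi sea, and Sec. IV does not apply. In the example (2) we can use an inequality instead. We define

$$
g_3(\omega)=\int_{k_1}\int_{k_2}\int_{k_3}u^2(k_1)u^2(k_2)u^2(k_3)\,
\delta\big(\omega-|\varepsilon_{k_1}|-|\varepsilon_{k_2}|-|\varepsilon_{k_3}|\big),
$$

$$
D(\mu)=\big(\max_k u^2\big)\int_0^\infty\frac{g_3(\omega)}{\omega}\,d\omega. \tag{11}
$$

This level density differs from that of [2] in that it is weighted by the form factors, and each line may independently be a particle or a hole.

Let $\mathcal K=\langle H_0-\mu N\rangle/V-e(0,0,\mu)$ be the energy density above the Fermi sea. We prove in Appendix D that *every* sequence of many body states with bounded $\mathcal K$ obeys

$$
|\langle Q\rangle/V|^2\le D(\mu)\,\mathcal K+o(1)\qquad(V\to\infty). \tag{12}
$$

For $\mu>0$ one has $g_3(\omega)=O(\omega^2)$, so $D$ is finite. The analogous constant for pairs contains the one line level density and diverges logarithmically, which is Cooper's instability. A linearized (Thouless) criterion tests only infinitesimal amplitudes. Inequality (12) holds for all amplitudes, and therefore also restricts first order transitions.

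The inequality between arithmetic and geometric means gives

$$
D(\mu)\le\tfrac13\big(\max_k u^2\big)\Big[\int_k u^2|\varepsilon_k|^{-1/3}\Big]^3. \tag{13}
$$

Since $u$ decreases faster than any power, $D(\mu)\to0$ as $\mu\to\infty$.

## VI. Results and discussion

In Secs. VI A and VI B we assume that

$$
\lambda\chi_4(\mu_4)=1\quad\text{for some }\mu_4<\mu_s. \tag{14}
$$

This says that there is a quartet of binding energy $B_4=-4\mu_4$, which is more strongly bound per particle than any cluster of $H_0$.

For any $v$, condition (14) holds if $\lambda$ is large enough. It holds for *every* $\lambda>0$ if $\mu_s$ is attained by a four-body bound state of $H_0$ which is not orthogonal to $w$, because $\chi_4$ then diverges at $\mu_s$. In that case the two-body force provides the binding.

From now on the coefficients (10) are taken at $\mu_4$ unless an argument is shown. The distance from the pairing threshold is measured by

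$$
d=\frac{1/g-\chi_2}{\chi_2'}. \tag{15}
$$

For small $d$ there is a bound pair, whose binding energy $B_2$ solves $g\chi_2(-B_2/2)=1$, and $d=(B_4-2B_2)/4+O(d^2)$. The next two results are proved in Appendix C.

### A. The pure quartet condensate

*Let $d>0$, or $g=0$. There is a $\rho_0>0$ such that for $0<\rho<\rho_0$ the minimizer of (6) is unique up to the gauge phase, and has $\Delta\ne0$ and $h=0$. The quantities $E$, $\mu$ and $|\Delta|^2$ are convergent power series in $\rho$, with*

$$
E=-\frac{B_4}{4}\rho+\frac{b}{\chi_4'^{\,2}}\rho^2+O(\rho^3),\qquad
\lim\frac{\langle Q^\dagger Q\rangle}{V^2}=\frac{\rho}{\lambda^2\chi_4'}+O(\rho^2). \tag{16}
$$

*Moreover, $\langle\tilde P^\dagger\tilde P\rangle/V^2\to0$ for every pair operator $\tilde P$ of the class defined in Sec. II.*

The normalized bound quartet $\varphi\propto Rw$ has $|\langle w|\varphi\rangle|^2=4/(\lambda^2\chi_4')$. The order parameter in (16) is therefore, to leading order, that of a condensate containing all $\rho/4$ quartets per volume. The statement concerns the global ground state of (1), so no competing state has lower energy.

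### B. The transition to pairing

*Fix $\lambda$, and suppose that $\gamma\neq0$. There are $d_1,\rho_1>0$ such that for every $0<d<d_1$ the interval $0<\rho<\rho_1$ contains exactly one transition, at*

$$
\rho_c=\frac{\chi_4'\,\chi_2'^{\,2}}{64|\gamma|^2}\,(B_4-2B_2)^2\,[1+O(d)]. \tag{17}
$$

*Throughout this interval the minimizer is unique up to the gauge phase, its moduli are continuous in $\rho$, and $\Delta\ne0$. For $\rho\le\rho_c$ one has $h=0$. For $\rho>\rho_c$ one has $h\ne0$, with $|h|\propto(\rho-\rho_c)^{1/2}$ at the onset, and*

$$
\frac{\chi_2'|h|^2}{\rho}=1-\frac{\big(\sqrt{\rho_c}+\sqrt{\rho_c+3\rho}\big)^2}{9\rho}+O(\sqrt\rho). \tag{18}
$$

By (8) and (9), the left side of (18) is to leading order the fraction of fermions in condensed pairs. It rises from zero towards $2/3$.

The quartet condensate is invariant under multiplication of all fermion operators by $i$. The pair condensate breaks this symmetry. The mechanism is the one known from the mean field theory of bosonic atoms and molecules [15]. Here it is derived from the fermionic Hamiltonian, with exact coefficients and controlled errors.

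The hypothesis $\gamma\ne0$ holds in the example (2). Let $\hat P^\dagger$ be $P^\dagger$ with its amplitudes $u^2$ divided by $2\varepsilon_k$. Then $[H_0-\mu N,\hat P^\dagger]=P^\dagger$, so $RP^\dagger RP^\dagger|0\rangle=\frac12\hat P^{\dagger2}|0\rangle$. It follows that

$$
\chi_2=\int_k\frac{u^4}{\varepsilon_k},\qquad \gamma=\frac{\chi_2^2}{4},\qquad
\chi_4=\int_{k_1}\int_{k_2}\int_{k_3}\frac{u^2(k_1)\cdots u^2(k_4)}{\varepsilon_{k_1}+\dots+\varepsilon_{k_4}}, \tag{19}
$$

with $k_4=-k_1-k_2-k_3$.

### C. High density

*Consider the example (2), at a density for which $\lambda D<1$, where $D=D(\varepsilon_F)$. If $g=0$, then $\Delta=0$ and $E=E_{\rm FG}$. If $g>0$ and $u(k_F)\ne0$, every minimizer has $h\ne0$, and*

$$
E_{\rm FG}-(1-\lambda D)\,W\!\Big(\frac{g}{1-\lambda D}\Big)\le E\le E_{\rm BCS}<E_{\rm FG}. \tag{20}
$$

Here $W(g)$ is the BCS condensation energy per volume at fixed $\mu=\varepsilon_F$.

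To see this, we bound the maximum in (6) from below by its value at $\varepsilon_F$. For $h=0$, inequality (12) gives

$$
\Phi+\varepsilon_F\rho-E_{\rm FG}\ge\min_{\mathcal K\ge0}\Big[\mathcal K-2|\Delta|\sqrt{D\mathcal K}\Big]+\frac{|\Delta|^2}{\lambda}
=\Big(\frac1\lambda-D\Big)|\Delta|^2 .
$$

This settles the case $g=0$. For $g>0$ the choice $\Delta=0$ gives $E\le E_{\rm BCS}<E_{\rm FG}$, which no point with $h=0$ can reach.

For the lower bound in (20), we minimize over both fields in a given state. The result is

$$
\mathcal K-\lambda|\langle Q\rangle/V|^2-g|\langle P\rangle/V|^2\ge(1-\lambda D)\mathcal K-g|\langle P\rangle/V|^2+o(1).
$$

The infimum of $\mathcal K-g|\langle P\rangle/V|^2$ over all states tends to $-W(g)$, and (20) follows.

By (13), the condition $\lambda D<1$ holds at all sufficiently high densities, however strongly the free quartet is bound. Pure quartet condensation is then impossible, as anticipated in [2]. The effect of the quartet force on the energy is bounded by that of a relative change of order $\lambda D\to0$ in the pairing strength.

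## VII. Conclusion

Equations (6)–(8) give one exact theory for quartets and pairs. For the example (2), with a bound quartet and small $d>0$, a single set of couplings yields a pure quartet condensate at low density, a continuous onset of pairing at the density (17), and BCS pairing at high density. This answers the question of [2] for the Hamiltonian (1). The two low density results also hold with a stable two-body force of any strength.

Several limitations remain.

- The convergence proof gives no numerically useful value of $\rho_0$, and it is not uniform as $\lambda\to0$. Condensation for short range forces alone is not proved.
- Further transitions at intermediate density are not excluded.
- Because the reduced interactions have infinite range, $E(\rho)$ need not be convex, and the critical exponent is of mean field type.
- For realistic nuclear forces, $\mu_s\approx-16$ MeV lies below the α particle energy of about $-7$ MeV per nucleon. Our ground state results apply to effective Hamiltonians in which the collapse to the nuclear liquid is suppressed.

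## Appendix A: Derivation of Eqs. (6) and (7)

We write $z=(\Delta,h)$, $|z|_g^2=|\Delta|^2/\lambda+|h|^2/g$ and $\mathcal W=\Delta Q^\dagger+hP^\dagger+{\rm h.c.}$ Constants $C$ do not depend on $V$.

### 1. Existence of $e$

Stability and the Pauli principle give $K\ge-CV$. Fill a large box with cubes of side $L_1$, separated by corridors of width $R_0$. In each cube put a ground state of $K$ with definite fermion parity. The sources which meet a corridor contribute $O(V/L_1)$. The upper limit in (3) is thus at most the value for side $L_1$ plus $O(1/L_1)$, so the limit exists.

The finite volume functions are concave in $(z,\mu)$, so they converge locally uniformly. The vacuum, and Slater determinants of any fixed density $n$, give

$$
e\le0,\qquad e\le C_n-\mu n. \tag{A1}
$$

Hence the maximum over $\mu$ in (6) is attained.

### 2. Upper bound

Completing the squares gives $H\le H_0-\mathcal W+V|z|_g^2$. Take $\rho'>\rho$. In the cube of side $L_1$, choose the $\mu$ which maximizes the finite volume version of $e+\mu\rho'$. Some mixture of ground states of $K$ at this $\mu$ has mean density $\rho'$. We use this mixture in the construction above.

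The variance of $N$ in the product state is $O(V)$. Also, $H$ commutes with $N$ and satisfies $H\ge-CV$. Therefore some sector with $N'/V=\rho'+O(1/L_1)$ has energy density at most $\max_\mu[\Phi+\mu\rho']$, up to an error which vanishes as $V\to\infty$ and then $L_1\to\infty$.

Now trace out the surplus particles. This multiplies the expectation of each of the four terms of $H$ by $1-O(\rho'-\rho)$. Each of these expectations is $O(V)$ by stability. Letting $L_1\to\infty$ and $\rho'\to\rho$ proves the upper bound.

### 3. Lower bound

Write $Q/V=X_1+iX_2$ and $P/V=X_3+iX_4$ with Hermitian $X_i$. Set $g_1=g_2=\lambda$ and $g_3=g_4=g$. Locality gives

$$
\|X_i\|+\|[X_i,N]\|\le C,\qquad \|[X_i,X_j]\|\le C/V,\qquad \pm i[X_i,H_0]\le C(1+N/V). \tag{A2}
$$

For the last bound, note that the kinetic energy has a bounded commutator with $q(x)$ and $p(x)$. A Fourier expansion of $v$ shows that their commutator with the potential is bounded by a constant times the number of particles within $3R_0/2$ of $x$. From (A2) we also have $H=H_0-V\sum_i g_iX_i^2+O(1)$.

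We start from a ground state with $N_0$ particles and energy $E_{N_0}$. We measure $X_1,\dots,X_4$ in turn, using the operators

$$
M_i(x_i)=(V/2\pi)^{1/4}\exp[-V(X_i-x_i)^2/4].
$$

Averaged over its outcome, each measurement is a conjugation by $e^{itX_i}$, with $t$ a Gaussian variable of variance $V/4$. Just after it, the mean of $(X_i-x_i)^2$ is $1/V$.

Let $\langle\cdot\rangle_x$ denote the final state for given outcomes, and $\mathbb E$ the average over outcomes. By (A2),

$$
\mathbb E\langle H\rangle_x\le E_{N_0}+C\sqrt V,\qquad
\mathbb E\langle(X_i-x_i)^2\rangle_x\le \frac CV,\qquad
\mathbb E|\langle N\rangle_x-N_0|\le C\sqrt V .
$$

With $\Delta=\lambda(x_1+ix_2)$ and $h=g(x_3+ix_4)$ we have, for every $\mu$,

$$
H=K+\mu N+V|z|_g^2-V\sum_ig_i(X_i-x_i)^2+O(1).
$$

We bound $K$ by its lowest eigenvalue and, for each outcome, choose the best $\mu$ in $[-M,M]$. The estimate $\Phi|_{\mu=0}\ge|z|_g^2-C|z|-C$ holds uniformly in $V$ and confines the minimum over $z$ to a compact set. Hence

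$$
\liminf E_{N_0}/V\ge\min_z\max_{|\mu|\le M}[\Phi+\mu\rho].
$$

The functions being minimized are continuous and increase with $M$. The right side therefore tends to (6) as $M\to\infty$.

### 4. Order parameters

The energy $E_{N_0}/V$ is concave in $\lambda$, and $-\langle Q^\dagger Q\rangle/V^2$ is the slope of a tangent. Limits of these slopes lie between the one-sided derivatives of (6). Those derivatives are the extreme values of $-|\Delta|^2/\lambda^2$ on the minimizers. The same argument applies to $g$, which proves (7).

## Appendix B: Convergence of the expansion

We expand over large space-time cells, following the strategy used by Yarotsky for lattice systems [16]. The step specific to the continuum is the interpolation between boundary conditions in part 3.

### 1. Decomposition of one time step

Divide the box $\Lambda$ into cubes of side $\ell>R_0$. We identify a set $Y$ of cubes with the interior of its union, and write $|Y|$ for the number of cubes. Two cubes *touch* if their closures meet.

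Let $K_Y$ be the operator (3) with hard walls around $Y$, keeping only the sources whose ball lies in $Y$. Let $U_Y=e^{-\tau K_Y}$, extended by zero to states with a particle outside $Y$. We put

$$
T_X=\sum_{Y\subset X}(-1)^{|X\setminus Y|}U_Y,\qquad\text{so that}\qquad U_\Lambda=\sum_{X\subset\Lambda}T_X. \tag{B1}
$$

If $X_1$ and $X_2$ do not touch, no term of $K$ connects them, and $T_{X_1\cup X_2}=T_{X_1}\otimes T_{X_2}$. All these operators preserve fermion parity, so no signs arise.

Write $\mathcal W=\int\sigma(x)dx$ with $\|\sigma(x)\|\le\sigma_0$, where the four fields are now independent complex numbers. We claim that $\tau$, $\ell$ and $\sigma_0>0$ can be chosen so that

$$
\|T_X\|\le\eta^{|X|},\qquad \eta=10^{-5}, \tag{B2}
$$

for all $X$ and all $\mu$ with ${\rm Re}\,\mu<\mu_s-\delta$.

### 2. Many vertices or many particles

We expand each $U_Y$ in its Dyson series, whose terms are

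$$
S_Y(t_0)\,\sigma(x_1)\,S_Y(t_1)\cdots\sigma(x_n)\,S_Y(t_n),\qquad \textstyle\sum_i t_i=\tau. \tag{B3}
$$

Here $S_Y$ is the evolution without sources. Walls only raise the energy, so $\|S_Y(t)\|\le e^{-\delta Nt}$ on $N$-particle states. The integration over vertex positions and times has measure at most $(\tau\ell^3|X|)^n/n!$.

Let $\theta=\sigma_0\tau\ell^3\le1$, take $\kappa\le1/432$, and put $a=\kappa\tau$. We split $T_X$ into three parts, according to $n$ and the initial particle number $N$.

(i) The terms with $n\ge\kappa|X|$ have total norm at most $(2e\,\theta^\kappa)^{|X|}$. The factor $2^{|X|}$ counts the sets $Y$.

(ii) If $n<\kappa|X|$ and $N\ge8\kappa|X|$, at least $4\kappa|X|$ particles are present at all times. These terms have total norm at most $(2e^{1-4\delta a})^{|X|}$.

(iii) If $n<\kappa|X|$ and $N<8\kappa|X|$, fewer than $12\kappa|X|$ particles are present at all times. Here we must use the cancellations in (B1).

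### 3. Few vertices and few particles

Fix the vertices of a term of type (iii). Their balls meet a set $X_v$ of at most $8n$ cubes, and only sets $Y\supset X_v$ contribute. At most $216\kappa|X|\le|X|/2$ cubes touch $X_v$. From the other cubes of $X$ we select the largest class with equal coordinates modulo 3, and call it $X'$. Then $|X'|\ge|X|/54$. The blocks $C^*$ of 27 cubes centered at the cubes $C\in X'$ overlap neither one another nor $X_v$.

Fix $Y_0=Y\setminus X'$, and let $Y_1=Y_0\cup X'$. We shall represent the terms (B3) for all $Y_0\subset Y\subset Y_1$ as values of a single holomorphic function.

Choose smooth functions $0\le f_C\le1$, equal to 1 near the closed cube $C$, supported inside $C^*$, and with $|\nabla f_C|\le2/\ell$. For complex $s_C$ with $|s_C|\le r$, define

$$
\vartheta=\frac\pi2\sum_{C\in X'}s_Cf_C,\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
$$

Consider fermions on two sheets, with one-particle space $L^2(Y_0)\oplus L^2(Y_1)$ for each species and hard walls on each sheet. Let $K_s$ consist of the kinetic energy $-(\nabla-J\nabla\vartheta)^2/2m$, the term $-\mu N$, and the potential $v$ acting irrespective of the sheet.

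The kinetic quadratic form is a polynomial in $s$ on a fixed domain. Its real part is

$$
\frac1{2m}\int\Big(|(\nabla-J\,{\rm Re}\nabla\vartheta)\phi|^2-|{\rm Im}\nabla\vartheta|^2|\phi|^2\Big)\ge-\frac{\pi^2r^2}{2m\ell^2}\|\phi\|^2 .
$$

We take $\ell$ so large that $\pi^2r^2/(2m\ell^2)\le\delta$. Since ${\rm Re}\,\mu<-\delta$, stability gives ${\rm Re}\,K_s\ge-B_0N$. In each particle sector $K_s$ is a holomorphic family of sectorial operators. Hence $e^{-tK_s}$ is holomorphic in $s$, with norm at most $e^{B_0Nt}$ [17].

We map into and out of the two sheets with

$$
j_s\phi=(1_{Y_0}\cos\vartheta\;\phi,\ 1_{Y_1}\sin\vartheta\;\phi),\qquad
j_s^T(\phi_1,\phi_2)=\cos\vartheta\;\phi_1+\sin\vartheta\;\phi_2 .
$$

Both maps have norm at most $e^{\pi r/2}$. Let $\Gamma(j)$ apply $j$ to every particle, and let the sources act on the first sheet. On states with $N<8\kappa|X|$, the function

$$
G(s)=\Gamma(j_s^T)\,e^{-t_0K_s}\sigma(x_1)\cdots\sigma(x_n)\,e^{-t_nK_s}\,\Gamma(j_s)
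$$

is holomorphic and satisfies

$$
\|G(s)\|\le\sigma_0^n\exp\big[(12B_0a+10\pi\kappa r)|X|\big]. \tag{B4}
$$

Now let every $s_C$ be 0 or 1, and put

$$
Y=Y_0\cup\{C:s_C=1\},\qquad Y'=Y_0\cup\{C:s_C=0\}.
$$

Near a cube with $s_C=0$, the rotation $e^{-J\vartheta}$ is the identity. Near a cube with $s_C=1$, it exchanges the sheets up to a sign. Away from the cubes of $X'$ the two sheets coincide. The rotation therefore maps $L^2(Y_0)\oplus L^2(Y_1)$ unitarily onto $L^2(Y)\oplus L^2(Y')$, and it preserves the hard wall conditions.

This rotation removes the gauge field and commutes with the potential. It leaves the sources unchanged, because $\vartheta=0$ on $X_v$. Finally, it turns $j_s\phi$ into $(1_Y\phi,0)$. The second sheet thus stays empty, and $G(s)$ *equals the term (B3) for this $Y$*.

For a holomorphic function of one variable, Cauchy's formula gives

$$
\|G(1)-G(0)\|=\Big\|\oint_{|s|=r}\frac{ds}{2\pi i}\frac{G(s)}{s(s-1)}\Big\|\le\frac{\sup\|G\|}{r-1}.
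$$

Applying this in each $s_C$ bounds the alternating sum over $Y\cap X'$ by $(r-1)^{-|X'|}$ times (B4). We set $\kappa=1/r$, sum over $Y_0$ and $n$, and integrate over the vertices. Part (iii) is then at most

$$
\Big[2e^{\,1+12B_0a+10\pi}\,(r-1)^{-1/54}\Big]^{|X|}.
$$

The constants can now be chosen in order:

1. Choose $a$ so that part (ii) is at most $(\eta/3)^{|X|}$.
2. Choose $r\ge432$ so that the same holds for part (iii). This fixes $\tau=ar$ and an admissible $\ell$.
3. Choose $\sigma_0$ so that the same holds for part (i).

This proves (B2).

### 4. Summation

We insert (B1) into $Z_n=\langle0|U_\Lambda^n|0\rangle$. A term is labeled by the set of cells $(C,j)$ with $C\in X_j$ and $1\le j\le n$. Call two cells adjacent if their cubes touch and their times differ by at most one.

Two sets of cells which are not adjacent occupy disjoint regions during any two consecutive steps. By induction on $j$, the vector $T_{X_j}\cdots T_{X_1}|0\rangle$ is a tensor product over the connected components. Hence $Z_n$ is the partition function of a gas of mutually nonadjacent connected sets $A$, with holomorphic weights $|\zeta(A)|\le\eta^{|A|}$.

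We use the theorem of Kotecký and Preiss [18] in the following form. Suppose that, for each $A$, the sum of $|\zeta(A')|e^{|A'|}$ over the sets $A'$ adjacent to $A$ is at most $|A|$. Then $\ln Z_n$ is an absolutely convergent sum over clusters, and the clusters adjacent to $A$ contribute at most $|A|$ in absolute value.

A cell has 80 neighbors and belongs to at most $(80e)^k$ connected sets of size $k$. Since $81\sum_{k\ge1}(80e^2\eta)^k<1$, the theorem applies. Thus $-\ln Z_n/(n\tau V)$ is holomorphic and bounded by $1/(\tau\ell^3)$. Moreover, forbidding all sets adjacent to a given set of cells $\Sigma$ changes $\ln Z_n$ by at most $|\Sigma|$.

It remains to show that $Z_n$ yields the true ground state energy, since the ground state might be orthogonal to the vacuum. Take physical parameters, so that $U_\Lambda>0$, and expand $\langle\Psi|U_\Lambda^n|\Psi\rangle$ for any unit vector $\Psi$.

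Collect into $\Sigma$ all components which meet the first or last time layer. Their joint factor is at most $\eta^{|\Sigma|}$, and the other components keep their weights $\zeta$. These other components avoid the two layers and are not adjacent to $\Sigma$. Their sum is therefore at most $Z_ne^{|\Sigma|+2|\Lambda|}$ in modulus. Since $\sum_\Sigma(e\eta)^{|\Sigma|}\le e^{2|\Lambda|}$, we obtain

$$
Z_n\le\|U_\Lambda\|^n\le e^{4|\Lambda|}Z_n .
$$

Hence $-\ln Z_n/(n\tau)$ tends to the lowest eigenvalue of $K$.

We apply Vitali's theorem, first for $n\to\infty$ and then for $V\to\infty$. It gives the holomorphic extension of $e$ and the convergence of all Taylor coefficients. In a finite box at zero fields, the vacuum is an isolated simple ground state. The coefficients are therefore those of ordinary perturbation theory.

## Appendix C: Solution of the gap equations at low density

We take $d\ge0$ throughout. For $g=0$ the variable $\beta$ below is absent.

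### 1. Location of the minimizers

The operators $q(x)$ and $p(x)$ annihilate states with no particle in their ball. Hence $|\langle\mathcal W\rangle|\le C|z|\sqrt{V\langle N\rangle}$. For $\mu<\mu_s$ and all $z$, this gives

$$
e(z,\mu)\ge-\frac{C^2|z|^2}{4(\mu_s-\mu)}.
$$

For a fixed and sufficiently negative $\mu_-$ we then have $\Phi(z,\mu_-)\ge|z|_g^2/2$. On the other hand, (A1) gives $E\le C\rho$ for $\rho\le1$. Every minimizer therefore satisfies $|z|_g^2\le C\rho$, and lies in the domain of convergence when $\rho$ is small.

We put

$$
\epsilon=\sqrt\rho,\qquad \Delta=\frac{\epsilon\alpha}{\sqrt{\chi_4'}},\qquad h=\frac{\epsilon\beta}{\sqrt{\chi_2'}} .
$$

The function $F=\Phi/\rho+\mu$ is analytic for bounded $\alpha,\beta$, small $\epsilon$, and $\mu$ near $\mu_4$. At $\epsilon=0$ and $\mu=\mu_4$, Eq. (9) gives

$$
F=\mu_4+d|\beta|^2,\qquad \partial_\mu F=1-|\alpha|^2-|\beta|^2, \tag{C1}
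$$

and $\partial_\mu^2F<0$ unless $\alpha=\beta=0$.

Near the unit sphere $|\alpha|^2+|\beta|^2=1$, the equation $\partial_\mu F=0$ thus has an analytic root near $\mu_4$. By concavity this root is the global maximum over $\mu$. We call the maximal value $f(\alpha,\beta)$.

One has $f(1,0)=\mu_4+O(\epsilon^2)$. Away from the sphere, (C1) shows that $\max_\mu F$ exceeds $\mu_4$ by a fixed amount for small $\epsilon$. All minimizers therefore lie near the sphere. At $\epsilon=0$, the function $f-\mu_4-d|\beta|^2$ is nonnegative, vanishes on the sphere, and has a positive second radial derivative there.

### 2. Fixed $d>0$

At $\epsilon=0$ the minimum lies at $|\alpha|=1$, $\beta=0$. In the gauge $\alpha>0$ it is unique and nondegenerate, and it remains so for small $\epsilon$. The residual symmetry $\beta\to-\beta$ then forces $\beta=0$. Equations (8) become

$$
1/\lambda=\chi_4(\mu)-2b(\mu)|\Delta|^2+\dots,\qquad \rho=\chi_4'(\mu)|\Delta|^2+\dots
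$$

The analytic implicit function theorem solves them for $\mu$ and $|\Delta|^2$ as power series in $\rho$. With (6) and (7), this gives (16).

To test another pair operator, add $-\tilde g\tilde P^\dagger\tilde P/V$ to $H$. Appendices A and B apply unchanged with a third field $\tilde h$. As $\tilde g\to0$, the minimizers tend to the one just found, with $\tilde h\to0$. That point is stationary by symmetry. For small $\tilde g$, the term $|\tilde h|^2/\tilde g$ makes the function strictly convex in a fixed neighborhood of it. So $E$ does not depend on $\tilde g$. Using the original ground state as a trial state then gives $\langle\tilde P^\dagger\tilde P\rangle/V^2\to0$.

### 3. Small $d$

We choose the phase of $Q$ so that $\gamma>0$, and put

$$
k=\frac{2\gamma}{\chi_2'\sqrt{\chi_4'}},\qquad t=d+k\epsilon,\qquad y=\frac{k\epsilon}{d}.
$$

Minimizing over the radial direction leaves an analytic, gauge invariant function on the sphere,

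$$
\mu_4+d|\beta|^2-k\epsilon\,{\rm Re}(\alpha^*\beta^2)+O(t^2). \tag{C2}
$$

The remainder is $O(t^2)$ together with its derivatives along the sphere, and its $\epsilon$ derivatives are $O(t)$. After subtracting $\mu_4$ and dividing by $t$, we have an $O(t)$ perturbation of a compact family labeled by $y\in[0,\infty]$.

With $x=|\alpha|$ and the best relative phase, the leading term is $(1-x^2)(d-k\epsilon x)$. Its unique minimum on $[0,1]$ is

$$
x=1\quad(y\le1),\qquad x=\frac{1+\sqrt{1+3y^2}}{3y}\quad(y>1). \tag{C3}
$$

Since $x\ge1/\sqrt3$, we may use the gauge $\alpha>0$. For $y\ne1$ the minima are nondegenerate. Outside a small neighborhood of $y=1$, the remainder therefore only shifts them by $O(t)$. For $y<1$, symmetry keeps $\beta=0$. For $y>1$, the two minima $\pm\beta$ are gauge equivalent.

Near $y=1$, all minimizers have small $\beta=\beta_1+i\beta_2$. The curvature in $\beta_2$ is close to $2t$, so $\beta_2$ can be eliminated. The result is even and analytic in $\beta_1$. As a function of $\nu=\beta_1^2$ it is

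$$
{\rm const}+\nu\big(d-k\epsilon\sqrt{1-\nu}\big)+O(t^2).
$$

This function is strictly convex for small $\nu$. Its slope at $\nu=0$ is $d-k\epsilon+O(t^2)$, and the $\epsilon$ derivative of this slope is $-k+O(t)<0$. The slope therefore has exactly one zero, at

$$
\epsilon_c=\frac dk\,[1+O(d)].
$$

For $\epsilon\le\epsilon_c$ the minimum is at $\nu=0$. Beyond $\epsilon_c$ it moves away continuously, and at first linearly in $\epsilon-\epsilon_c$. This proves (17) and the square root onset. Equation (18) follows from (C3) with $y=\sqrt{\rho/\rho_c}\,[1+O(d)]$.

## Appendix D: Proof of inequality (12)

A state in the box is also a state on the torus of the same size, with the same kinetic energy. The two versions of $Q$ differ in norm by a surface term. We may therefore use plane waves. Then

$$
\mathcal K=\frac1V\sum_{s,k}|\varepsilon_k|\,n_{sk}+o(1),
$$

where $n_{sk}$ is the mean number of particles for $\varepsilon_k>0$ and of holes for $\varepsilon_k\le0$.

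Let $\psi_s^t$ be the field with form factor $u(k)e^{-t|\varepsilon_k|}$, and let $q^t=\psi_4^t\psi_3^t\psi_2^t\psi_1^t$. Then

$$
\|\psi_s^t\|^2=\mathcal G(t)=\frac1V\sum_ku^2e^{-2t|\varepsilon_k|}.
$$

Write $-\partial_t\psi_s^t=a_s+\tilde a_s^\dagger$, where $a_s$ annihilates particles and $\tilde a_s$ annihilates holes. It follows that

$$
-\partial_tq^t=\sum_sA_s(a_s+\tilde a_s^\dagger),
$$

where $A_s$ is, up to a sign, the product of the other three fields.

The operator $A_s$ anticommutes with $\tilde a_s^\dagger$. Since $A_s^2=0$, we also have $A_s^\dagger A_s+A_sA_s^\dagger\le\|A_s\|^2\le\mathcal G^3$. In any state $\Psi$, therefore,

$$
|\langle A_s(a_s+\tilde a_s^\dagger)\rangle|
\le\|A_s^\dagger\Psi\|\,\|a_s\Psi\|+\|A_s\Psi\|\,\|\tilde a_s\Psi\|
\le\mathcal G^{3/2}\langle a_s^\dagger a_s+\tilde a_s^\dagger\tilde a_s\rangle^{1/2}.
$$

We sum over the four species, average over $x$, and integrate over $0\le t\le T$. Schwarz's inequality gives

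$$
\frac{|\langle Q\rangle|}{V}\le\mathcal G(T)^2+2\Big[\int_0^T\mathcal G^3dt\Big]^{1/2}
\Big[\frac1V\sum_{s,k}u^2\varepsilon_k^2\,n_{sk}\int_0^Te^{-2t|\varepsilon_k|}dt\Big]^{1/2}.
$$

The expression in the last bracket is at most $\frac12(\max u^2)\mathcal K+o(1)$. Now let $V\to\infty$ and then $T\to\infty$. In this limit $\mathcal G(T)\to0$, and

$$
\int_0^\infty\mathcal G^3dt=\frac12\int_0^\infty \frac{g_3(\omega)}{\omega}\,d\omega .
$$

This proves (12).

## References

[1] G. Röpke, A. Schnell, P. Schuck, and P. Nozières, Phys. Rev. Lett. **80**, 3177 (1998).

[2] T. Sogo, G. Röpke, and P. Schuck, Phys. Rev. C **81**, 064310 (2010).

[3] V. V. Baran and D. S. Delion, arXiv:1909.10192.

[4] Y. Guo, H. Tajima, and H. Liang, arXiv:2112.05349.

[5] Y. Guo, H. Tajima, and H. Liang, arXiv:2601.13825.

[6] Q.-R. Xu and C. Wu, arXiv:2605.29338.

[7] Y. Guo, arXiv:2612.30412.

[8] Y.-F. Jiang, Z.-X. Li, S. A. Kivelson, and H. Yao, Phys. Rev. B **95**, 241103 (2017).

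[9] Y. Guo, arXiv:2611.07601; Y. Wang and N. V. Gnezdilov, arXiv:2612.00133.

[10] C. Wu, Phys. Rev. Lett. **95**, 266404 (2005); P. Lecheminant, E. Boulat, and P. Azaria, Phys. Rev. Lett. **95**, 240402 (2005).

[11] Z.-Q. Wan, H. Jiang, X. Zou, S. Zhang, and S.-K. Jian, arXiv:2604.14289; S.-H. Shi, Z. Wu, J. Hu, and Z.-X. Li, arXiv:2604.15056.

[12] J.-T. Jin, P. Li, and Y. Zhou, arXiv:2609.24445.

[13] J. Lauwers, A. Verbeure, and V. A. Zagrebnov, arXiv:math-ph/0205037.

[14] N. N. Bogoliubov, Jr., Physica **32**, 933 (1966); J.-B. Bru and W. de Siqueira Pedra, Mem. Amer. Math. Soc. **224**, no. 1052 (2013).

[15] L. Radzihovsky, J. Park, and P. B. Weichman, Phys. Rev. Lett. **92**, 160402 (2004); M. W. J. Romans, R. A. Duine, S. Sachdev, and H. T. C. Stoof, Phys. Rev. Lett. **93**, 020405 (2004).

[16] D. A. Yarotsky, Commun. Math. Phys. **261**, 799 (2006).

[17] T. Kato, *Perturbation Theory for Linear Operators* (Springer, Berlin, 1976), Chaps. VII and IX.

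[18] R. Kotecký and D. Preiss, Commun. Math. Phys. **103**, 491 (1986).
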